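\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mk}{\operatorname{mk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\AUC}{\textsc{Auction}}
\newcommand{\PIN}{\textsc{Pin}}
\newcommand{\DESC}{\textsc{Descend}}

\title{Equilibrium Computation in Unsplittable Resource Allocation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the computation of pure Nash equilibria when players have indivisible demands of different sizes. The basic example is selfish load balancing on unrelated machines. Equilibria have been known to exist for more than twenty years, but no polynomial time algorithm was known, even for related machines with assignment restrictions. We give a strongly polynomial algorithm. It applies to all matroid congestion games with affine costs and resource-dependent weights, and it turns any given profile into an exact equilibrium without increasing the makespan. In particular, an equilibrium on unrelated machines with at most twice the optimal makespan can be computed in polynomial time.

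The algorithm fixes the choices of the players in order of decreasing cost. An ascending auction certifies lower bounds on the loads, which survive all later steps and keep the fixed choices stable. We show that an outcome of this auction can be obtained from a fixed point of a map that is nonexpansive in the maximum norm, and we compute it with the recent polynomial time algorithm for such maps. For singleton strategies, an algorithm for mean-payoff games suffices. As an application, we compute equilibria of multimarket oligopolies in which firms sell lots of firm-specific sizes.
\end{abstract}

\section{Introduction}

In a singleton congestion game with affine costs, every player places a demand on resources from her allowed set, and the cost of a resource grows linearly with its load. The difficulty of finding a pure Nash equilibrium depends on how demands may be divided. Harks and Timmermans~\cite{HT} gave polynomial time algorithms for two regimes: demands that can be split arbitrarily, and demands that consist of packets of one common size. We treat the regime in which demands are indivisible and have different sizes.

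This is \emph{selfish load balancing}, the model in which the price of anarchy was introduced~\cite{KP}. Player $i$ owns a job that adds $w_{i,e}$ to the load of machine $e$, and she wants her machine to have a small load. The machines are \emph{unrelated} if the $w_{i,e}$ are arbitrary, \emph{related} if $w_{i,e}=w_i/s_e$, and \emph{identical} if $w_{i,e}=w_i$. They are \emph{restricted} if each job may use only some of them. A pure Nash equilibrium always exists, because improving moves decrease the sorted load vector lexicographically~\cite{FKKMS,EKM}. This argument gives only an exponential bound on the running time.

Polynomial time algorithms are known in three cases.
(1)~For related machines without restrictions, greedy assignment in order of decreasing size gives an equilibrium (Fotakis et al.~\cite{FKKMS}). Moreover, any schedule can be turned into an equilibrium without increasing the makespan (Feldmann et al.~\cite{FGLMR}).
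(2)~For restricted identical machines, Gairing et al.~\cite{GLMM} obtained such a conversion from blocking flows.
(3)~For unweighted players, best responses converge quickly, even with matroid strategy spaces (Ackermann et al.~\cite{ARV08}).
To our knowledge, the problem has remained open for restricted related machines, and hence for unrelated machines and for weighted matroid games with affine costs.

\subsection{Our Results and Techniques}

\paragraph{Load Balancing and Matroid Games.}
We solve all of these cases. We let every player choose a base of her own matroid, and her weight may depend on the resource. The \emph{makespan} of a profile is the largest cost of a resource that is used. From now on, equilibrium means pure Nash equilibrium.

\begin{theorem}\label{thm:main}
Given a matroid congestion game with affine costs and resource-dependent weights, and a profile $B^0$, one can compute in strongly polynomial time an equilibrium whose makespan is at most that of $B^0$.
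\end{theorem}

Starting from the schedule of Lenstra, Shmoys and Tardos~\cite{LST} gives the following consequence.

\begin{corollary}\label{cor:two}
On unrelated machines, an equilibrium whose makespan is at most twice the optimum can be computed in polynomial time.
\end{corollary}

In the same way, every approximation algorithm for the makespan yields an equilibrium with the same guarantee. Finding a good equilibrium is therefore no harder than finding a good schedule.

Our contribution is a deterministic reduction to the problem of approximating a fixed point of a contraction in the maximum norm. That problem was recently shown to be solvable in polynomial time, and we use this result as a black box (Theorem~\ref{thm:linf}). For singleton games we give a second reduction, to mean-payoff games (Theorem~\ref{thm:mpg}). It provides a separate route to Theorem~\ref{thm:main} for load balancing.

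The main obstacle is that loads do not behave monotonically. When a job of size $1$ joins a machine, it may drive out a job of size $10$. The load then falls, and players who had been content elsewhere become unhappy. We deal with this in three steps.
\begin{enumerate}
\item Every resource has a \emph{floor}, a lower bound on its load that never decreases. Players compare resources by floor plus own weight, and not by the current loads. Given a target level $T$, an auction raises the floors of the resources whose load exceeds $T$. A player leaves a resource only while it is overloaded, and we show that her departure cannot take the load below the new floor.
\item The auction either places everybody within level $T$, or it prices some player out of all her remaining options. By binary search we find a level $\Theta$ together with a placement within $\Theta$ and a player who is priced out at $\Theta-1$. We \emph{pin} this player to her position in the placement. Her cost will never exceed $\Theta$, and the floors guarantee that no alternative will ever cost less.
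\item Run step by step, the auction has only a pseudo-polynomial time bound. But we do not need the particular outcome that it would reach: every fixed point of its price update will do. For affine costs, raising all floors by the same amount changes no preferences, and this makes the update nonexpansive.
\end{enumerate}

\paragraph{Multimarket Oligopolies.}
Harks and Timmermans~\cite{HT} carried their algorithms over to multimarket Cournot competition with divisible goods or goods of unit size. In Section~\ref{sec:oligopoly} we obtain a counterpart for firms that sell indivisible lots of different sizes, with affine prices and arbitrary convex production costs.

\subsection{Related Work}

\paragraph{Unsplittable Congestion Games.}
The closest earlier result is that of Gairing et al.~\cite{GLMM}. They fix jobs in order of decreasing size and protect them by maintaining upper and lower bounds on the loads. We share the idea of protecting fixed jobs by two-sided bounds. On unrelated machines there is no common order of the sizes, so we proceed by cost, and our lower bounds come from prices.

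Ackermann et al.~\cite{ARV09} proved that weighted matroid congestion games have equilibria, and that matroids are the largest class of strategy spaces with this property for general nondecreasing costs. With weights and general player-specific cost functions, equilibria may fail to exist even for singletons (Milchtaich~\cite{Mil}). On networks, finding an equilibrium is PLS-complete~\cite{FPT}, already for linear costs~\cite{ARV08}; see also~\cite{NodeCut} for weighted players.

\paragraph{Splittable Congestion Games.}
After~\cite{HT}, Bhaskar and Lolakapuri~\cite{BL} studied convex costs on parallel links, and Harks~\cite{Har} studied proximity and scaling for polymatroids. Klimm and Warode~\cite{KW} proved PPAD-completeness for player-specific affine costs on networks. The scaling method of~\cite{HT} compares games in which all players use the same packet size, and it does not cover our setting.

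\paragraph{Auctions and Fixed Points.}
Ascending auctions for substitutable demands go back to Kelso and Crawford~\cite{KC}. Adachi~\cite{Ada} and Fleiner~\cite{Fle} described stable matchings as fixed points of monotone maps. The link between monotonicity, shifts and nonexpansiveness is due to Crandall and Tartar~\cite{CT}. For contractions in the maximum norm, Chen, Li and Yannakakis~\cite{CLY} found an algorithm with polynomially many queries, and Soleymani and Farina~\cite{SF} one with quasi-polynomial running time. The polynomial time algorithm is due to OpenAI and is presented by Fearnley~\cite{Fea}. Mean-payoff games are now known to be solvable in strongly polynomial time as well; see~\cite{MPG}, which credits OpenAI with the first such bound.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Weighted Matroid Games.}
A game has players $N=\{1,\dots,n\}$ and resources $E=\{1,\dots,m\}$. Player $i$ has a matroid $M_i$ on $E_i\subseteq E$, given by an independence oracle, and weights $w_{i,e}\in\Q_{\ge0}$ for $e\in E_i$. Resource $e$ has the cost function $c_e(x)=a_ex+b_e$ with $a_e\in\Q_{\ge0}$ and $b_e\in\Q$. In a \emph{profile} $B=(B_i)_{i\in N}$, every $B_i$ is a base of $M_i$, and player $i$ pays
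\[
\pi_i(B)=\sum_{e\in B_i}c_e\Big(\sum_{j:\,e\in B_j}w_{j,e}\Big).
\]
The profile is an \emph{equilibrium} if no player can pay less by choosing another base. The game is a \emph{singleton game} if all matroids have rank one. We assume that some matroid has positive rank.

We replace $w_{i,e}$ by $a_ew_{i,e}$ and $a_e$ by $1$, and we add a common constant to all $b_e$ so that they become nonnegative. All bases of a matroid have the same size, so the equilibria do not change. For any family $X=(X_i)_{i\in N}$ of sets $X_i\subseteq E_i$, the \emph{load} of $e$ is
\[
L_e(X):=b_e+\sum_{i:\,e\in X_i}w_{i,e}.
\]
Unions of families are taken player by player. The makespan of a profile is $\mk(B):=\max\{L_e(B)\mid e\in\bigcup_iB_i\}$.

Put $\kappa_{i,e}:=L_e(B)$ for $e\in B_i$ and $\kappa_{i,e}:=L_e(B)+w_{i,e}$ for $e\in E_i\setminus B_i$. If player $i$ switches to a base $B_i'$, she pays $\sum_{e\in B_i'}\kappa_{i,e}$. This gives the following condition.

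\begin{lemma}\label{lem:eq}
A profile $B$ is an equilibrium if and only if, for every $i\in N$, the set $B_i$ is a minimum weight base of $M_i$ with respect to $\kappa_i$.
\end{lemma}

Whether a base has minimum weight depends only on comparisons between single weights. Our results therefore also hold for costs $\varphi(a_ex+b_e)$ with a common nondecreasing function $\varphi$.

Until Section~\ref{sec:time} we assume that all $w_{i,e}$ and $b_e$ are \emph{even integers}, and we set $\Theta_0:=\mk(B^0)+1$.

\paragraph{Matroids.}
We write $\rk$ and $\spn$ for rank and closure. We need two standard facts.

\begin{lemma}\label{lem:matroid}
Let $P$ be an independent set of a matroid.
\begin{enumerate}
\item[(a)] Let $\omega\le\omega'$ be weight vectors that agree on $P$. If $P$ is contained in a minimum weight base for $\omega$, then it is contained in one for $\omega'$.
\item[(b)] Let $P,I,A$ be disjoint with independent union, and let $X\supseteq I$ satisfy $X\subseteq\spn(P\cup I)$. Then $A\cap X=\emptyset$. Moreover, for all $Y\subseteq X$ and $e\in X$, we have $e\in\spn(P\cup Y)$ if and only if $e\in\spn(P\cup A\cup Y)$.
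\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose an order by nondecreasing $\omega$ in which the greedy algorithm selects all of $P$. Reorder by $\omega'$, breaking ties by the old order. No element of $P$ gains a predecessor, so all of $P$ is selected again.

(b) No element of $A$ lies in $\spn(P\cup I)$, which gives the first claim. We have $\rk(P\cup X\cup A)=\rk(P\cup X)+|A|$. By submodularity, $\rk(P\cup Y\cup A)=\rk(P\cup Y)+|A|$ for all $Y\subseteq X$. Apply this to $Y$ and to $Y\cup\{e\}$.
\end{proof}

\paragraph{Contractions.}
We use the following result.

\begin{theorem}[OpenAI; see Fearnley {\cite[Theorem 4.1]{Fea}}]\label{thm:linf}
Let $\lambda,\varepsilon\in(0,1)$. Given query access to a map $g:[0,1]^d\to[0,1]^d$ with $\|g(x)-g(x')\|_\infty\le\lambda\|x-x'\|_\infty$ for all $x,x'$, one can find $x$ with $\|g(x)-x\|_\infty\le\varepsilon$. The running time and the number of queries are polynomial in $d$, $\log(1/\varepsilon)$ and $\log(1/(1-\lambda))$.
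\end{theorem}

\section{Monotonicity Results for Prices}\label{sec:prices}

In this section we fix a family $P=(P_i)_{i\in N}$ of independent sets. The elements of $P_i$ are the resources to which player $i$ is \emph{pinned}.

A \emph{price vector} is a vector $q\in\Z^E$. The \emph{floor} of resource $e$ is $\lceil q_e/n\rceil$. We want a unit increase of a price to affect only one player. A resource with price $t$ therefore shows player $i$ the \emph{quote}
\[
y_i(t):=\Big\lfloor\frac{t+i-1}{n}\Big\rfloor .
\]
Quotes are nondecreasing in $t$, and they satisfy
\begin{equation}\label{eq:quotes}
y_i(t)\le\lceil t/n\rceil,\qquad y_i(t+n)=y_i(t)+1,\qquad \sum_{i\in N}y_i(t)=t .
\end{equation}
When the price rises from $t-1$ to $t$, exactly one quote changes, and it rises from $\lceil t/n\rceil-1$ to $\lceil t/n\rceil$.

The \emph{estimated cost} of $e\in E_i$ for player $i$ is
\[
\mu_{i,e}(q):=y_i(q_e)+w_{i,e}.
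\]
Player $i$ orders $E_i$ by nondecreasing estimated cost and breaks ties in favor of the smaller index. Her \emph{demand at level} $T$ is
\[
D_i(q,T):=\big\{e\in E_i \;\big|\; \mu_{i,e}(q)\le T,\ \ e\notin\spn\big(P_i\cup\{f\in E_i\mid f\text{ precedes }e\}\big)\big\}.
\]
This is the set that the greedy algorithm adds to $P_i$ if it stops at cost $T$. We write $D_i(q):=D_i(q,\infty)$, so $P_i\cup D_i(q)$ is a base. Let
\[
\tau(q):=\max\{\mu_{i,e}(q)\mid i\in N,\ e\in D_i(q)\},
\]
with $\max\emptyset=-\infty$. Then $\tau(q)\le T$ holds if and only if $P_i\cup D_i(q,T)$ is a base for every $i$. In that case $D(q,T)=D(q)$.

\begin{lemma}\label{lem:demand}
Let $q\le q'$ be price vectors, and let $i\in N$.
\begin{enumerate}
\item[(a)] If $q_e=q'_e$ and $e\in D_i(q,T)$, then $e\in D_i(q',T)$.
\item[(b)] If $q$ and $q'$ differ only at $e$, and $e\in D_i(q',T)$, then $e\in D_i(q,T)$.
\item[(c)] $D_i(q+n\one,T)\subseteq D_i(q,T)$.
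\item[(d)] $\tau(q)\le\tau(q')$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), passing from $q$ to $q'$ keeps the estimated cost of $e$ and gives $e$ no new predecessors. In (b), passing from $q'$ to $q$ does not raise the estimated cost of $e$ and gives $e$ no new predecessors. In (c), all estimated costs rise by exactly one, so the order is unchanged. For (d), note that $\tau(q)\le T$ if and only if $P_i\cup\{e\in E_i\mid\mu_{i,e}(q)\le T\}$ spans $M_i$ for all $i$. These sets shrink as $q$ grows.
\end{proof}

\begin{definition}
Resource $e$ is \emph{overloaded} at $(q,T)$ if some player has $e\in D_i(q,T)$ and $L_e(P\cup D(q,T))>T$. A family $X$ \emph{supports} $q$ if $L_e(X)\ge\lceil q_e/n\rceil$ for all $e\in E$.
\end{definition}

Fix starting prices $q^0\in\{0,\dots,n\Theta_0\}^E$ and an integer level $T$ with $0\le T<\Theta_0$. The \emph{price update} $F:\Z^E\to\Z^E$ is given by
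\begin{equation}\label{eq:F}
F_e(q):=\min\big\{t\in\Z \;\big|\; t\ge q^0_e,\ e\text{ is not overloaded at }((t,q_{-e}),T)\big\}.
\end{equation}

\begin{lemma}\label{lem:F}
The map $F$ is monotone, takes values in $\{0,\dots,n\Theta_0\}^E$, and satisfies $F(q+n\one)\le F(q)+n\one$. It can be evaluated in polynomial time.
\end{lemma}
\begin{proof}
At price $n\Theta_0$ all quotes exceed $T$, so nobody demands $e$. This gives the range. By Lemma~\ref{lem:demand}(a), an overloaded resource stays overloaded when other prices rise, so $F$ is monotone. By Lemma~\ref{lem:demand}(c), a resource that is not overloaded remains so when all prices rise by $n$, which gives the inequality. By Lemma~\ref{lem:demand}(b), an overloaded resource stays overloaded when its own price falls. Hence $F_e(q)$ can be found by binary search, with $n$ runs of the greedy algorithm per step.
\end{proof}

The next theorem is the reason why floors persist. It holds for every fixed point of $F$, and not only for the least one.

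\begin{theorem}\label{thm:floors}
Suppose that $P\cup D(q^0)$ supports $q^0$ and that $T\ge\tau(q^0)$. Let $q$ be a fixed point of $F$. Then $q\ge q^0$, no resource is overloaded at $(q,T)$, and $P\cup D(q,T)$ supports $q$.
\end{theorem}
\begin{proof}
The first two claims follow from~\eqref{eq:F}. For the third, fix a resource $e$.

Suppose first that $q_e=q^0_e$. As $T\ge\tau(q^0)$, we have $D(q^0,T)=D(q^0)$. By Lemma~\ref{lem:demand}(a), every player who demands $e$ at $(q^0,T)$ still demands it at $(q,T)$. Thus
\[
L_e(P\cup D(q,T))\ge L_e(P\cup D(q^0))\ge\lceil q_e/n\rceil .
\]

Now suppose that $q_e>q^0_e$. Let $\hat q$ arise from $q$ by lowering $q_e$ by one. By the minimality in~\eqref{eq:F}, resource $e$ is overloaded at $(\hat q,T)$, while it is not overloaded at $(q,T)$. Only one player $j$ sees different quotes under $\hat q$ and $q$, so only her demand can differ. By Lemma~\ref{lem:demand}(b), she demands $e$ at $(\hat q,T)$ but not at $(q,T)$. In particular,
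\[
\lceil q_e/n\rceil-1+w_{j,e}=\mu_{j,e}(\hat q)\le T .
\]
Loads are integers, and so
\[
L_e(P\cup D(q,T))=L_e(P\cup D(\hat q,T))-w_{j,e}\ge T+1-w_{j,e}\ge\lceil q_e/n\rceil. \qedhere
\]
\end{proof}

\section{Reduction to Fixed Points of Contractions}\label{sec:fixed}

We now show how to compute a fixed point of $F$. Theorem~\ref{thm:linf} returns approximate fixed points of real maps, whereas Theorem~\ref{thm:floors} needs an exact integer one. The following lemma closes this gap.

\begin{lemma}\label{lem:integer}
Let $K\ge1$, and let $G:\Z^d\to\{0,\dots,K\}^d$ be monotone with $G(z+\one)\le G(z)+\one$ for all $z$. Then a fixed point of $G$ can be found with time and evaluations of $G$ polynomial in $d$ and $\log K$.
\end{lemma}
\begin{proof}
We pass to the Lov\'asz extension
\[
\hat G(x):=\int_0^1G(\lfloor x+\theta\one\rfloor)\,d\theta\qquad(x\in\R^d).
\]
The vector $\lfloor x+\theta\one\rfloor$ takes at most $d+1$ values for $\theta\in[0,1)$, so $\hat G(x)$ can be computed with $d+1$ evaluations of $G$. The map $\hat G$ is monotone. For $t\ge0$ we have
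\[
\hat G(x+t\one)-\hat G(x)=\int_0^t\big(G(\lfloor x+\theta\one\rfloor+\one)-G(\lfloor x+\theta\one\rfloor)\big)\,d\theta\le t\one .
\]
If $\|x-x'\|_\infty=t$, then $x\le x'+t\one$ and hence $\hat G(x)\le\hat G(x')+t\one$. By symmetry, $\hat G$ is nonexpansive in the maximum norm.

Let $\varepsilon:=1/(8dK)$. The map $g(u):=(1-\varepsilon)\hat G(Ku)/K$ is a contraction of $[0,1]^d$ with factor $1-\varepsilon$. Theorem~\ref{thm:linf} yields $u$ with $\|g(u)-u\|_\infty\le\varepsilon$. For $x:=Ku$ we get
\[
\|\hat G(x)-x\|_\infty\le2\varepsilon K=\frac1{4d}.
\]

Fix a coordinate $j$. On $[0,1)$, the function $\theta\mapsto G_j(\lfloor x+\theta\one\rfloor)$ is integer-valued, nondecreasing and right-continuous. It rises by at most one, since $\lfloor x+\theta\one\rfloor\le\lfloor x\rfloor+\one$. So it equals some integer $\gamma$ for $\theta<\theta_0$ and $\gamma+1$ for $\theta\ge\theta_0$, where $\theta_0\in(0,1]$. Its integral is $\hat G_j(x)=\gamma+1-\theta_0$, and therefore
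\[
G_j(\lfloor x+\theta\one\rfloor)=\lfloor\hat G_j(x)+\theta\rfloor\qquad\text{for all }\theta\in[0,1).
\]
The right-hand side differs from $\lfloor x_j+\theta\rfloor$ on a set of measure at most $|\hat G_j(x)-x_j|\le1/(4d)$. The union of these $d$ sets has measure at most $1/4$. Hence one of the at most $d+1$ vectors $\lfloor x+\theta\one\rfloor$ is a fixed point of $G$, and we test them all.
\end{proof}

\begin{theorem}\label{thm:fixed}
A fixed point of $F$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
We use one coordinate for each quote. For $z\in\Z^{N\times E}$, put $\sigma_e(z):=\sum_{i\in N}z_{i,e}$ and
\[
G_{i,e}(z):=y_i\big(F_e(\sigma(z))\big).
\]
We have $\sigma(z+\one)=\sigma(z)+n\one$. By Lemma~\ref{lem:F} and~\eqref{eq:quotes}, the map $G$ satisfies the assumptions of Lemma~\ref{lem:integer} with $d=nm$ and $K=\Theta_0$. Let $z$ be a fixed point of $G$, and let $q:=\sigma(z)$. Then $q_e=\sum_iy_i(F_e(q))=F_e(q)$ for all $e$.
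\end{proof}

For singleton games, the general contraction theorem can be replaced by an algorithm for mean-payoff games. We use the following known fact. Consider a finite system with one equation per variable, each of the form
\begin{equation}\label{eq:energy}
x_v=\max\Big\{0,\ \min_{u\in U_v}(x_u+c_{v,u})\Big\}\qquad\text{or}\qquad x_v=\max\Big\{0,\ \max_{u\in U_v}(x_u+c_{v,u})\Big\},
\end{equation}
with $U_v\neq\emptyset$ and integers $c_{v,u}$. Its least solution over $\Z_{\ge0}\cup\{\infty\}$ is the vector of minimum initial credits of an energy game~\cite{Brim}. This vector can be computed in polynomial time with an oracle for mean-payoff games~\cite{Bouyer}. Constants may be used as terms in~\eqref{eq:energy}, by adding a variable $x_o=\max\{0,x_o\}$, whose least value is $0$.

\begin{theorem}\label{thm:mpg}
For singleton games, a fixed point of $F$ can be computed in polynomial time with an oracle for mean-payoff games.
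\end{theorem}
\begin{proof}
We write $[\cdot]$ for the indicator of a condition. Let $N_e$ be the set of players $j$ with $P_j=\emptyset$ and $e\in E_j$. We may assume that the matroids have no loops. For $z\in\Z^{N\times E}$ and $j\in N_e$, define the bid
\[
\beta_{j,e}(z):=\min\Big\{T,\ \min_{f\in E_j\setminus\{e\}}\big(z_{j,f}+w_{j,f}-[f<e]\big)\Big\}-w_{j,e}.
\]
If $z$ is the vector of quotes of $q$, then $j$ demands $e$ at $((t,q_{-e}),T)$ if and only if $y_j(t)\le\beta_{j,e}(z)$.

Say that $S\subseteq N_e$ \emph{overloads} $e$ if $S\ne\emptyset$ and $L_e(P)+\sum_{j\in S}w_{j,e}>T$. Let $\bar F_e(z)$ be the least $t\ge q^0_e$ for which $\{j\in N_e\mid y_j(t)\le\beta_{j,e}(z)\}$ does not overload $e$. Put $\bar G_{i,e}(z):=y_i(\bar F_e(z))$. This map is monotone with values in $\{0,\dots,\Theta_0\}$, so it has a fixed point. Every fixed point $z$ is the vector of quotes of $q:=\bar F(z)$, and then $F(q)=\bar F(z)=q$.

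We express $\bar G$ by a circuit. Note that $y_i(t)\ge p+1$ if and only if $t>np+n-i$, and that $y_j(np+n-i)=p+[j>i]$. Hence
\[
\bar G_{i,e}(z)=\max\Big\{y_i(q^0_e),\ 1+\chi_e\big((\beta_{j,e}(z)-[j>i])_{j\in N_e}\big)\Big\},
\]
where $\chi_e(u)$ is the largest integer $p$ such that $\{j\mid u_j\ge p\}$ overloads $e$. If no set overloads $e$, the second term is omitted.

Whether a set overloads $e$ is a weighted threshold function, and such functions have monotone circuits of polynomial size (Beimel and Weinreb~\cite{BW}). Here is an explicit construction for the test $\sum_{j\in S}w_{j,e}>k$ with $k\ge0$. Choose $s$ such that all numbers are below $2^s$. Add the selected weights and the constant $2^s-k-1$ column by column, and keep each carry in unary. A carry is at most $n+1$. Each of its unary digits is an unweighted threshold function of input bits and digits of the previous carry, so a sorting network computes it. The last carry is nonzero exactly when the test holds. For $k<0$, the circuit is a single OR. After eliminating constants, we replace AND by $\min$ and OR by $\max$ and obtain a circuit for $\chi_e$.

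Thus $\bar G$ is computed by a circuit of polynomial size whose gates take minima and maxima of constants and of terms $x+c$ with integer $c$. For $z\ge0$, all gate values are at least $-Z$, where $Z:=2+\max_{j,e}w_{j,e}$. Identify the outputs with the inputs, shift all variables up by $Z$, and truncate at $0$. This gives a system of the form~\eqref{eq:energy}. Its least solution is finite, because any fixed point of $\bar G$ gives a finite solution. In this solution, after undoing the shift, we have $z_{i,e}\ge y_i(q^0_e)\ge0$. So the truncation has no effect, and $z$ is a fixed point of $\bar G$.
\end{proof}

\section{A Polynomial Algorithm for Weighted Matroid Games}\label{sec:algorithm}

The algorithm \DESC\ maintains four objects:
\begin{itemize}
\item the pinned sets $P$, which only grow;
\item a price vector $q$, which only increases;
\item a \emph{ceiling} $\Theta$, which only decreases;
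\item a family $h$ of \emph{home sets}, which completes $P$ to a profile and uses only resources of load at most $\Theta$.
\end{itemize}
Demands and $\tau$ always refer to the current $P$. We first describe two subroutines.

\subsection{\AUC}

The call $\AUC(P,q^0,T)$ returns a fixed point $r$ of the map~\eqref{eq:F}, computed by Theorem~\ref{thm:fixed} or Theorem~\ref{thm:mpg}. The call \emph{succeeds} if $\tau(r)\le T$, and otherwise it \emph{fails}. After a success, $P\cup D(r)$ is a profile, and all demanded resources have load at most $T$. After a failure, some player cannot complete her base with resources of estimated cost at most $T$.

\subsection{\PIN}

The subroutine $\PIN$ uses the home sets to supply what the players cannot obtain below the ceiling.

\medskip\noindent\textbf{Subroutine $\PIN(P,h,q,\Theta)$.} For every $i\in N$:
\begin{enumerate}
\item Set $I_i\leftarrow D_i(q,\Theta-1)$.
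\item Choose $A_i\subseteq h_i\setminus I_i$ such that $P_i\cup I_i\cup A_i$ is a base.
\item Set $P_i\leftarrow P_i\cup A_i$ and $h_i\leftarrow h_i\setminus A_i$. Record the \emph{level} $t_{i,e}:=\Theta$ for all $e\in A_i$.
\end{enumerate}
The set $A_i$ exists by the augmentation property, because $P_i\cup I_i$ is independent and $P_i\cup h_i$ is a base. The levels are used only in the analysis.

\subsection{\DESC}

\noindent\textbf{Algorithm $\DESC(B^0)$.}
\begin{enumerate}
\item Set $P_i\leftarrow\emptyset$ and $h_i\leftarrow B^0_i$ for all $i$. Set $q\leftarrow0$ and $\Theta\leftarrow\Theta_0$.
\item While some $P_i$ is not a base, perform the following \emph{round}.
\begin{enumerate}
\item Set $\lo\leftarrow\tau(q)-1$ and $\hi\leftarrow\Theta$.
\item While $\hi-\lo>1$, set $T\leftarrow\lfloor(\lo+\hi)/2\rfloor$ and $r\leftarrow\AUC(P,q,T)$.\\
If the call succeeds, set $\hi\leftarrow T$, $r^+\leftarrow r$ and $h\leftarrow D(r)$.\\
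If it fails, set $\lo\leftarrow T$ and $r^-\leftarrow r$.
\item Set $\Theta\leftarrow\hi$. If some call in this round failed, set $q\leftarrow r^-$. Otherwise set $q\leftarrow r^+$.
\item Call $\PIN(P,h,q,\Theta)$.
\end{enumerate}
\item Return $P$.
\end{enumerate}

All auctions of one round start from the same prices. We do not claim that success is monotone in $T$. The binary search only has to end with two adjacent levels.

\section{Correctness}\label{sec:correct}

To express that pinned choices are justified, we associate weights with every state $(P,h,q,\Theta)$ of the algorithm:
\[
\omega_{i,e}:=
\begin{cases}
t_{i,e}, & e\in P_i,\\
\min\{\mu_{i,e}(q),\Theta\}, & e\in h_i,\\
\mu_{i,e}(q), & e\in E_i\setminus(P_i\cup h_i).
\end{cases}
\]

\begin{lemma}\label{lem:invariants}
The following statements hold initially and after every round.
\begin{enumerate}
\item[(I1)] For all $i$, the sets $P_i$ and $h_i$ are disjoint and their union is a base. Every $e\in\bigcup_ih_i$ satisfies $L_e(P\cup h)\le\Theta$.
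\item[(I2)] For all $i$ and $e\in P_i$, we have $\max\{\Theta,L_e(P)\}\le t_{i,e}\le\Theta_0$.
\item[(I3)] We have $\tau(q)<\Theta$, and $P\cup D(q)$ supports $q$.
\item[(I4)] For all $i$, the set $P_i$ is contained in a minimum weight base of $M_i$ with respect to $\omega_i$.
\end{enumerate}
Moreover, every round pins at least one new pair $(i,e)$.
\end{lemma}
\begin{proof}
Initially, (I1) holds by the choice of $\Theta_0$, and (I2) and (I4) are trivial. Every family supports $q=0$. For $e\in B^0_i$ we have $\mu_{i,e}(0)=w_{i,e}\le\mk(B^0)$, so $\tau(0)<\Theta_0$. This gives (I3).

Consider a round that starts in a state $(P,h,q,\Theta)$ satisfying the invariants. Let $h^*$, $q'$ and $\Theta'$ be the home sets, the prices and the ceiling after step~(c). Let $I$ and $A$ be the families chosen by \PIN, and put $P':=P\cup A$. Unless stated otherwise, demands and $\tau$ refer to the old family $P$.

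\emph{The binary search.}
By (I3), the round makes at least one call, and every call has $0\le\tau(q)\le T<\Theta$. So Theorem~\ref{thm:floors} applies to every call. In particular $q'\ge q$, and clearly $\Theta'\le\Theta$. There are two possibilities for the home sets:
\begin{equation}\label{eq:home}
\begin{aligned}
&\text{no call succeeded,} && h^*=h \text{ and } \Theta'=\Theta;\ \text{ or}\\
&\text{some call succeeded,} && h^*=D(r^+),\text{ where $r^+\ge q$ came from a success at level }\Theta'.
\end{aligned}
\end{equation}
In both cases $(P,h^*,\Theta')$ satisfies (I1). In the second case this is because no resource is overloaded at $(r^+,\Theta')$.

Next we show that
\begin{equation}\label{eq:key}
\tau(q')\ge\Theta'\qquad\text{and}\qquad P\cup I\cup A\text{ supports }q'.
\end{equation}
Suppose that some call failed. Then $q'=r^-$ came from a failure at level $\Theta'-1$, so $\tau(q')\ge\Theta'$. By Theorem~\ref{thm:floors}, already $P\cup I=P\cup D(q',\Theta'-1)$ supports $q'$.

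Suppose that no call failed. Then $\Theta'=\tau(q)$ and $q'=r^+$, so $\tau(q')\ge\Theta'$ by Lemma~\ref{lem:demand}(d). Moreover $I_i\subseteq D_i(q')=h_i^*$, which forces $A_i=h_i^*\setminus I_i$. Hence $P\cup I\cup A=P\cup D(q',\Theta')$, and this family supports $q'$ by Theorem~\ref{thm:floors}. This proves~\eqref{eq:key}.

Since $\tau(q')\ge\Theta'$, some $P_i\cup I_i$ is not a base. Thus some $A_i$ is nonempty, and the round pins a new pair.

\emph{Invariants (I1) and (I2).}
The subroutine \PIN\ moves elements from $h_i^*$ to $P_i$ and leaves the union unchanged, so (I1) holds. If a resource $e$ receives a new pin, then $L_e(P')\le L_e(P\cup h^*)\le\Theta'$. The new levels equal $\Theta'$, and the old levels are at least $\Theta\ge\Theta'$. On all other resources the pinned load is unchanged. This gives (I2).

\emph{Invariant (I3).}
Let $X_i:=\{e\in E_i\mid\mu_{i,e}(q')<\Theta'\}$. By the definition of demand, $I_i\subseteq X_i\subseteq\spn(P_i\cup I_i)$. All predecessors of an element of $X_i$ lie in $X_i$. By Lemma~\ref{lem:matroid}(b), the demand at $(q',\Theta'-1)$ with respect to $P_i'$ is therefore again $I_i$. As $P'_i\cup I_i$ is a base, $I_i$ is the entire demand with respect to $P_i'$. So the new value of $\tau(q')$ is below $\Theta'$. The second part of (I3) is the second part of~\eqref{eq:key}.

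\emph{Invariant (I4).}
Let $\omega$ and $\omega'$ be the weights before and after the round. Lemma~\ref{lem:matroid}(b) also gives $A_i\cap X_i=\emptyset$, that is, $\mu_{i,e}(q')\ge\Theta'$ for $e\in A_i$. Hence
\[
\omega'_{i,e}=\min\{\mu_{i,e}(q'),\Theta'\}\qquad\text{for all }e\in h_i^*,
\]
whether or not $e$ has just been pinned.

We claim that $\omega'_i\ge\omega_i$. On $P_i$ the two vectors agree. For $e\notin P_i\cup h_i^*$ we have $\omega'_{i,e}=\mu_{i,e}(q')\ge\mu_{i,e}(q)\ge\omega_{i,e}$. Let $e\in h_i^*$. In the first case of~\eqref{eq:home}, the claim follows from $q'\ge q$. In the second case $\mu_{i,e}(q)\le\mu_{i,e}(r^+)\le\Theta'$, so again $\omega'_{i,e}\ge\mu_{i,e}(q)\ge\omega_{i,e}$.

By Lemma~\ref{lem:matroid}(a), the set $P_i$ is contained in a minimum weight base for $\omega'_i$. It remains to show that $I_i\cup A_i$ is a cheapest way to complete $P_i$. Outside $P_i$, the elements of $\omega'_i$-weight below $\Theta'$ are exactly those of $X_i$, and their weights are their estimated costs under $q'$. Among them the greedy algorithm selects $I_i$. All other elements outside $P_i$ have weight at least $\Theta'$, and the elements of $A_i$ have weight exactly $\Theta'$. So $P_i\cup I_i\cup A_i$ is a minimum weight base for $\omega'_i$, and it contains $P'_i$.
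\end{proof}

\begin{theorem}\label{thm:correct}
\DESC\ terminates after at most $nm$ rounds and returns an equilibrium $B$ with $\mk(B)\le\mk(B^0)$.
\end{theorem}
\begin{proof}
The bound on the number of rounds follows from Lemma~\ref{lem:invariants}. At the end, $B=P$ is a profile, and all demands and home sets are empty. Fix a player $i$, and let $\kappa_i$ be as in Lemma~\ref{lem:eq}. For $e\in B_i$, invariant (I2) gives
\[
\kappa_{i,e}=L_e(B)\le t_{i,e}=\omega_{i,e}.
\]
For $f\in E_i\setminus B_i$, invariant (I3) and~\eqref{eq:quotes} give
\[
\kappa_{i,f}=L_f(B)+w_{i,f}\ge\lceil q_f/n\rceil+w_{i,f}\ge\mu_{i,f}(q)=\omega_{i,f}.
\]
By (I4), the base $B_i$ has minimum weight for $\omega_i$. Passing from $\omega_i$ to $\kappa_i$ can only lower the weights inside $B_i$ and raise those outside, so $B_i$ also has minimum weight for $\kappa_i$. By Lemma~\ref{lem:eq}, the profile $B$ is an equilibrium.

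Finally, (I2) gives $\mk(B)\le\Theta_0=\mk(B^0)+1$. All loads are even, so $\mk(B)\le\mk(B^0)$.
\end{proof}

\section{Running Time}\label{sec:time}

\begin{lemma}\label{lem:time}
\DESC\ makes $O(nm\log(\Theta_0+1))$ calls to \AUC\ and runs in polynomial time.
\end{lemma}
\begin{proof}
There are at most $nm$ rounds, and each performs one binary search between $-1$ and $\Theta_0$. All prices lie in $\{0,\dots,n\Theta_0\}$ by Lemma~\ref{lem:F}. Each call takes polynomial time by Theorem~\ref{thm:fixed}. The remaining steps are runs of the greedy algorithm.
\end{proof}

To remove the dependence on the sizes of the numbers, we use the preprocessing of Frank and Tardos~\cite{FT}. Given $v\in\Q^d$ and a positive integer $k$, it computes in strongly polynomial time a vector $\bar v\in\Z^d$ with $\|\bar v\|_\infty\le2^{4d^3}k^{d(d+2)}$ such that $v\cdot z$ and $\bar v\cdot z$ have the same sign for all $z\in\Z^d$ with $\|z\|_1<k$.

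\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize the game as in Section~\ref{sec:prelim}. Let $v$ list all $w_{i,e}$ and $b_e$, so that $d\le(n+1)m$. Apply the preprocessing with $k=2n+3$, and replace $v$ by $2\bar v$. The new data are nonnegative even integers whose bit lengths are polynomial in $n$ and $m$.

Every load, and every number $\kappa_{i,e}$, is a sum of at most $n+1$ entries of $v$. So all comparisons between two such numbers are preserved, also across different profiles. By Lemma~\ref{lem:eq}, the equilibria are unchanged, and so is the condition $\mk(B)\le\mk(B^0)$. On the new data, \DESC\ needs a number of bit operations and independence queries that is polynomial in $n$ and $m$, by Lemma~\ref{lem:time}. Its output is correct by Theorem~\ref{thm:correct}.
\end{proof}

For singleton games, we may use Theorem~\ref{thm:mpg} in place of Theorem~\ref{thm:fixed}, together with the deterministic polynomial time algorithm for mean-payoff games in~\cite[Theorem 1]{MPG}. Corollary~\ref{cor:two} follows by taking for $B^0$ the schedule of~\cite{LST}, which is computed in polynomial time and has at most twice the optimal makespan.

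\section{Multimarket Oligopoly with Indivisible Lots}\label{sec:oligopoly}

Consider firms $N$ and markets $E$. Market $e$ has the price function $p_e(x)=s_e-r_ex$ with $r_e\ge0$. Firm $i$ produces lots of size $w_i>0$ and delivers one lot to each market that it serves. It may serve any independent set $S_i$ of a matroid $M_i$ of rank $\rho_i$, for example any set of at most $\rho_i$ accessible markets. Producing $j$ lots costs $C_i(j)$, where $C_i$ is convex on $\{0,\dots,\rho_i\}$. All data are rational. With $x_e:=\sum_{j:\,e\in S_j}w_j$, the utility of firm $i$ is
\[
u_i(S)=w_i\sum_{e\in S_i}p_e(x_e)-C_i(|S_i|).
\]

\begin{theorem}
An equilibrium of a multimarket oligopoly with indivisible lots can be computed in strongly polynomial time.
\end{theorem}
\begin{proof}
We construct a weighted matroid game. Market $e$ becomes a resource with cost function $-p_e$, on which firm $i$ has weight $w_i$. Firm $i$ also receives $\rho_i$ private resources. The $j$-th of them has the constant cost $-(C_i(j)-C_i(j-1))/w_i$. A strategy of firm $i$ consists of an independent set $S_i$ of $M_i$ and $\rho_i-|S_i|$ private resources. These sets are the bases of a matroid, namely a truncation of the direct sum of $M_i$ and a free matroid.

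By convexity, for given $S_i$ it is cheapest to choose the private resources with indices $|S_i|+1,\dots,\rho_i$. The cost of firm $i$ is then
\[
-\sum_{e\in S_i}p_e(x_e)-\frac{C_i(\rho_i)-C_i(|S_i|)}{w_i}=-\frac{u_i(S)+C_i(\rho_i)}{w_i}.
\]
Hence, in every equilibrium of the constructed game, each $S_i$ maximizes the utility of firm $i$ given the choices of the other firms. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section*{Notes}

The degree of our running time bound is inherited from the fixed point algorithms, and we make no claim of practical efficiency. Two questions remain open. The first is whether mean-payoff games reduce to equilibrium computation on unrelated machines, or whether a direct algorithm can avoid them. The second concerns arbitrary nondecreasing cost functions. Equilibria still exist in that case, but a common increase of the floors may change the preferences of the players. Lemma~\ref{lem:demand}(c) then fails, and we do not obtain a polynomial time algorithm.

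\begin{thebibliography}{99}\small
\bibitem{ARV08} H.~Ackermann, H.~R\"oglin, B.~V\"ocking. On the impact of combinatorial structure on congestion games. \emph{J. ACM} 55(6), 2008.
\bibitem{ARV09} H.~Ackermann, H.~R\"oglin, B.~V\"ocking. Pure Nash equilibria in player-specific and weighted congestion games. \emph{Theor. Comput. Sci.} 410(17), 2009.
\bibitem{Ada} H.~Adachi. On a characterization of stable matchings. \emph{Economics Letters} 68(1), 2000.
\bibitem{BW} A.~Beimel, E.~Weinreb. Monotone circuits for monotone weighted threshold functions. \emph{Inf. Process. Lett.} 97(1), 2006.
\bibitem{BL} U.~Bhaskar, P.~R.~Lolakapuri. Equilibrium computation in atomic splittable routing games with convex cost functions. arXiv:1804.10044, 2018.
\bibitem{Bouyer} P.~Bouyer, U.~Fahrenberg, K.~G.~Larsen, N.~Markey, J.~Srba. Infinite runs in weighted timed automata with energy constraints. \emph{FORMATS}, 2008.
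\bibitem{Brim} L.~Brim, J.~Chaloupka, L.~Doyen, R.~Gentilini, J.-F.~Raskin. Faster algorithms for mean-payoff games. \emph{Formal Methods Syst. Des.} 38(2), 2011.
\bibitem{CLY} X.~Chen, Y.~Li, M.~Yannakakis. Computing a fixed point of contraction maps in polynomial queries. \emph{STOC}, 2024.
\bibitem{CT} M.~G.~Crandall, L.~Tartar. Some relations between nonexpansive and order preserving mappings. \emph{Proc. Amer. Math. Soc.} 78(3), 1980.
\bibitem{EKM} E.~Even-Dar, A.~Kesselman, Y.~Mansour. Convergence time to Nash equilibrium in load balancing. \emph{ACM Trans. Algorithms} 3(3), 2007. Conference version in \emph{ICALP}, 2003.
\bibitem{MPG} Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.
\bibitem{FPT} A.~Fabrikant, C.~Papadimitriou, K.~Talwar. The complexity of pure Nash equilibria. \emph{STOC}, 2004.
\bibitem{Fea} J.~Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217, 2026.
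\bibitem{FGLMR} R.~Feldmann, M.~Gairing, T.~L\"ucking, B.~Monien, M.~Rode. Nashification and the coordination ratio for a selfish routing game. \emph{ICALP}, 2003.
\bibitem{Fle} T.~Fleiner. A fixed-point approach to stable matchings and some applications. \emph{Math. Oper. Res.} 28(1), 2003.
\bibitem{NodeCut} D.~Fotakis, V.~Kandiros, T.~Lianeas, N.~Mouzakis, P.~Patsilinakos, S.~Skoulakis. Node Max-Cut and computing equilibria in linear weighted congestion games. arXiv:1911.08704, 2019.
\bibitem{FKKMS} D.~Fotakis, S.~Kontogiannis, E.~Koutsoupias, M.~Mavronicolas, P.~Spirakis. The structure and complexity of Nash equilibria for a selfish routing game. \emph{ICALP}, 2002.
\bibitem{FT} A.~Frank, \'E.~Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica} 7(1), 1987.
\bibitem{GLMM} M.~Gairing, T.~L\"ucking, M.~Mavronicolas, B.~Monien. Computing Nash equilibria for scheduling on restricted parallel links. \emph{STOC}, 2004; \emph{Theory Comput. Syst.} 47(2), 2010.
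\bibitem{Har} T.~Harks. Uniqueness, proximity, and scaling in atomic splittable polymatroid congestion games. arXiv:2611.25757, 2026.
\bibitem{HT} T.~Harks, V.~Timmermans. Equilibrium computation in resource allocation games. arXiv:1612.00190, 2016.
\bibitem{KC} A.~S.~Kelso, V.~P.~Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica} 50(6), 1982.
\bibitem{KW} M.~Klimm, P.~Warode. Complexity and parametric computation of equilibria in atomic splittable congestion games via weighted block Laplacians. \emph{SODA}, 2020.
\bibitem{KP} E.~Koutsoupias, C.~Papadimitriou. Worst-case equilibria. \emph{STACS}, 1999.
\bibitem{LST} J.~K.~Lenstra, D.~B.~Shmoys, \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Math. Program.} 46, 1990.
\bibitem{Mil} I.~Milchtaich. Congestion games with player-specific payoff functions. \emph{Games Econ. Behav.} 13(1), 1996.
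\bibitem{SF} A.~Soleymani, G.~Farina. A quasipolynomial algorithm for $\ell_\infty$ contractions. arXiv:2610.30122, 2026.
\end{thebibliography}

\end{document}
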